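# Every elliptic curve in characteristic 5 or 7 has unbounded rank over extensions of bounded degree

Claude

*Autonomous unpublished manuscript*

Fix a function field $K$ in one variable with finite field of constants, of characteristic $p\ge5$, and an abelian variety $A$ over $K$. For each finite extension $F/K$ the group $A(F)$ is finitely generated, and one would like to know how its rank depends on $F$. We call $A$ isotrivial if it is isogenous over $\bar K$ to an abelian variety defined over a finite field. For an elliptic curve this means that the $j$-invariant is constant. We write $A^\delta$ for the quadratic twist of $A$ by $\delta\in K^*$.

Over number fields, Honda ([H], p. 98; see [PPVW], §3.1) conjectured that $\operatorname{rank}A(F)\le c_A[F:K]$, with $c_A$ independent of $F$. Over function fields this fails for supersingular elliptic curves. Indeed, Tate and Shafarevich ([TS], see also [U2]) showed that a supersingular curve over $\mathbf F_p$ has quadratic twists over $\mathbf F_p(t)$ of unbounded rank.

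The other known constructions of large rank do not contradict the inequality. Ulmer ([U1], [U2]) and Pries and Ulmer ([PU]) found non-isotrivial varieties of unbounded rank in Kummer and Artin–Schreier towers, but there the rank is at most linear in the degree. In the examples of Bouw, Diem and Scholten ([BDS], [DS]), the ordinary elliptic curve changes with the rank. We have found no counterexample in the literature without a supersingular factor.

We show below that the inequality fails for every elliptic curve in characteristic 5 or 7. It also fails, in every characteristic $p\ge5$, for Jacobians with no isotrivial factor. The method is to take fibre products of Artin–Schreier covers whose parameters are related by Frobenius. Over finite fields of characteristic two, such products were used by Gaudry, Hess and Smart [GHS].

**Theorem.** *(i) Let $p=5$ or $7$ and let $E$ be an elliptic curve over $K$. There is an integer $B$ such that $\operatorname{rank}E(F)$ is unbounded as $F$ ranges over the separable extensions of $K$ of degree at most $B$. If $E$ is not isotrivial, one can take $B=p$.*

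*(ii) Let $p\ge5$, put $m=(p+1)/2$, and let $a\in K$ be non-constant. The Jacobians of*
$$H_a:\ y^2+y=ax^m+x\qquad\text{and}\qquad G_a:\ y^2=x^p+x^{p-1}+a$$
*have no isotrivial factor over $\bar K$. The first has unbounded rank over the separable extensions of $K$ of degree at most $p$. The second has quadratic twists over $K$ of unbounded rank.*

*Proof:* We treat the two families together. Let $Y_a$ stand for the smooth projective model of $H_a$ or of $G_a$, and let $J_a$ be its Jacobian. Put $d=p$ in the first case and $d=2$ in the second. Call $a\in\bar K$ admissible if $a\ne0,-2$. For admissible $a$, the polynomials $ax^m+x+1/4$ and $x^p+x^{p-1}+a$ have no multiple root. So $H_a$ has genus $\lfloor(p-1)/4\rfloor\ge1$ and $G_a$ has genus $(p-1)/2$.

We may work over the perfect closure $K'$ of $K$. A finite extension $F'/K'$ is the perfect closure of a separable extension $F/K$ of the same degree. Multiplication by $p^n$ factors through the $n$-th Frobenius, so it maps $A(F^{1/p^n})$ into $A(F)$. Hence $A(F')$ and $A(F)$ have the same rank.

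We start from two identities. Fix $\lambda\in K'^*$ and, for $c\in\bar K^*$, put $a(c)=\lambda^pc^{p-1}$. Define
$$R(X,u)=X^p+\lambda X^m-u^2\quad\text{for }H,\qquad R(X,u)=X^2-u^{p-1}-\lambda^p\quad\text{for }G .$$
Suppose that $R(X,u)=0$ and $Z^p-Z=cu$. In the case of $H$, put
$$\pi_c(X,u,Z)=(x,y)=\Big(\frac{Z^2}{\lambda^2c^2X},\ \frac{Zu}{\lambda cX^m}\Big).$$
Since $2m=p+1$, we get
$$\lambda^2c^2(y^2+y)=\frac{Z^2(X^p+\lambda X^m)}{X^{p+1}}+\frac{\lambda Z(Z^p-Z)}{X^m}=\frac{Z^2}{X}+\frac{\lambda Z^{p+1}}{X^m}=\lambda^2c^2\big(x+a(c)x^m\big).$$
In the case of $G$, put $\pi_c(X,u,Z)=(x,y)=(Z^{p-1}-1,\ c^{(p-1)/2}X)$. Then
$$y^2=(Z^p-Z)^{p-1}+a(c)=(x+1)x^{p-1}+a(c).$$
In both cases $\pi_c(X,u,Z)$ is a point of $Y_{a(c)}$, the polynomial $R$ is even in $u$, and
$$\pi_c(X,-u,-Z)=\pi_c(X,u,Z).\tag{1}$$

The assertions about ranks will be deduced from the following statement.

$(*)$ *Let $S\subset\bar K^*$ be a union of $r$ orbits of $\operatorname{Gal}(\bar K/K')$, and assume that no two elements of $S$ are proportional over $\mathbf F_p$. Assume that, for each $c\in S$, the element $a(c)$ is admissible and there is an isogeny $\varphi_c:J_{a(c)}\to A$ defined over $K'(c)$. Then, for every $\delta\in K^*$, there is an extension $F'/K'$ of degree at most $d$ with $\operatorname{rank}A^\delta(F')\ge r$.*

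To prove $(*)$, we first solve all the equations $Z^p-Z=cu$, $c\in S$, with a single parameter, using Ore's adjoint polynomial [O]. Let $V$ be the $\mathbf F_p$-span of $S$, let $n=\dim V$, and write
$$\prod_{c\in V}(T-c)=\sum_{j=0}^n\beta_jT^{p^j}.$$
Here $\beta_j\in K'$, $\beta_0\ne0$ and $\beta_n=1$. Put
$$L(z)=\sum_{j=0}^n\beta_j^{1/p^j}z^{p^{n-j}}\in K'[z].$$
For $c\in V$, let $\xi_j=(\beta_jc^{p^j})^{1/p^n}z$. Then $\sum\xi_j=0$ and $\sum\xi_j^{p^{n-j}}=cL(z)$. Therefore the additive polynomial
$$M_c(z)=\sum_{j=0}^{n-1}\ \sum_{l=0}^{n-j-1}\xi_j^{p^l}\in K'(c)[z]$$
satisfies
$$M_c^p-M_c=cL.$$
The map $c\mapsto M_c$ is $\mathbf F_p$-linear and commutes with the Galois action.

The polynomial $L$ is additive and separable, so its roots form a group $\Gamma$ of order $p^n$. The restriction of $M_c$ to $\Gamma$ is a homomorphism $\chi_c:\Gamma\to\mathbf F_p$. If $c\ne0$, then $M_c$ has degree $p^{n-1}$, so $\chi_c\ne0$. It follows that $\chi_c$ and $\chi_{c'}$ are linearly independent for distinct $c,c'\in S$.

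Next consider the plane curve $R(X,L(z))=0$. It is absolutely irreducible, for the following reason. The equation $R(X,u)=0$ defines a separable extension of $\bar K(u)$ of prime degree $d$, because $X^p+\lambda X^m$ and $u^{p-1}+\lambda^p$ are not squares. This extension is ramified at a finite place. For $H$, take a place above $X=0$, where $2\operatorname{ord}u=m\operatorname{ord}X\ge3$. For $G$, take a root of $u^{p-1}+\lambda^p$. On the other hand, $L(z)=u$ defines a Galois extension of $\bar K(u)$ which is unramified at all finite places. The two extensions are therefore linearly disjoint.

Let $C/K'$ be the smooth projective model of this curve. The function $z$ has degree $d$ on $C$. The group $\Gamma$ acts on $C$ over $\bar K$ by translating $z$, and $\iota(X,z)=(X,-z)$ is an involution of $C$. For $c\in S$, define a morphism $g_c:C\to J_{a(c)}$ over $K'(c)$ by
$$g_c(X,z)=\big[\pi_c(X,L(z),M_c(z)+1)\big]-\big[\pi_c(X,L(z),M_c(z)-1)\big].$$
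Since $L$ and $M_c$ are odd polynomials, (1) gives $g_c\circ\iota=-g_c$.

The map $g_c$ is not constant. By (1), it vanishes at a point with $z=0$ and $X$ a non-zero root of $R(X,0)$. If it were constant it would vanish identically. The two maps to $Y_{a(c)}$ in its definition would then coincide, since $Y_{a(c)}$ has positive genus. But their $x$-coordinates differ, because $(M_c+1)^e\ne(M_c-1)^e$ for $e=2$ and for $e=p-1$.

Moreover, the maps $\varphi_cg_c:C\to A$ are linearly independent modulo constants. Suppose that $\sum n_c\varphi_cg_c$ is constant, with $n_c\in\mathbf Z$. Fix $c\in S$, compose the relation with each $\gamma\in\ker\chi_c$, and add. We have $g_c\circ\gamma=g_c$ for all these $\gamma$. For $c'\ne c$, the map $\chi_{c'}$ takes $\ker\chi_c$ onto $\mathbf F_p$, so $\sum_\gamma g_{c'}\circ\gamma$ is a multiple of
$$\sum_{j\in\mathbf F_p}\Big(\big[\pi_{c'}(X,L,M_{c'}+j+1)\big]-\big[\pi_{c'}(X,L,M_{c'}+j-1)\big]\Big)=0.$$
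Hence $p^{n-1}n_c\varphi_cg_c$ is constant, and so $n_c=0$.

We may choose $\varphi_c$ for one $c$ in each Galois orbit and take its conjugates for the others. Summing $\varphi_cg_c$ over each orbit then gives morphisms $f_1,\dots,f_r:C\to A$ defined over $K'$. They are independent modulo constants and satisfy $f_i\circ\iota=-f_i$.

We specialize these maps by the argument of Demjanenko and Manin ([S], §5.2). Let $\Theta$ be a symmetric ample divisor on $A$, let $\hat h$ be its canonical height, and let $h$ be the absolute height on $\bar K$. The function
$$Q(n_1,\dots,n_r)=\deg\Big(\sum n_if_i\Big)^*\Theta$$
is an integral quadratic form. It is positive on non-zero integer vectors, so it is positive definite. On a curve, the ratio of the heights attached to two divisors of positive degree tends to the ratio of their degrees ([L], ch. 4, §3). Thus, for $P\in C(\bar K)$,
$$\frac{\hat h\big(\sum n_if_i(P)\big)}{h(z(P))}\longrightarrow\frac{Q(n_1,\dots,n_r)}{d}\qquad\text{as }h(z(P))\to\infty .$$
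So the height pairing matrix of $f_1(P),\dots,f_r(P)$, divided by $h(z(P))$, tends to a positive definite matrix. These points are therefore independent as soon as $h(z(P))$ is large enough.

Now take $z_0=\sqrt\delta\,t^N$, with $t\in K$ non-constant and $N$ large. Since $L$ is odd and $R$ is even in $u$, the polynomial $R(X,L(z_0))$ lies in $K'[X]$. Let $X_0$ be one of its roots and put $F'=K'(X_0)$, so that $[F':K']\le d$. For large $N$, the point $(X_0,z_0)$ is a smooth point of the plane model, and so defines a point $P\in C(F'(\sqrt\delta))$.

If $\sqrt\delta\in F'$, then $A^\delta\cong A$ over $F'$ and the $f_i(P)$ are the points we want. Otherwise the non-trivial automorphism of $F'(\sqrt\delta)/F'$ sends $P$ to $\iota P$, hence $f_i(P)$ to $-f_i(P)$. The $f_i(P)$ then give $r$ independent points of $A^\delta(F')$. This proves $(*)$.

Let $a\in K$ be non-constant. We apply $(*)$ with
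$$A=J_a,\qquad\lambda=a^{1/p},\qquad S=\{c_0,\dots,c_{r-1}\},\qquad c_i=a^{(p^i-1)/(p-1)}.$$
The $c_i$ lie in $K$, no two are proportional over $\mathbf F_p$, and $a(c_i)=a^{p^i}$. The equation of $Y_a$ has coefficients in $\mathbf F_p[a]$, so $J_{a(c_i)}$ is the $i$-th Frobenius twist of $J_a$. We take for $\varphi_{c_i}$ the iterated Verschiebung. Since $r$ is arbitrary, every quadratic twist of $J_a$ has unbounded rank over the separable extensions of $K$ of degree at most $d$. This gives the assertions about ranks in (ii). For $G_a$ we use that, when $D$ is not a square,
$$\operatorname{rank}J_a(K(\sqrt D))=\operatorname{rank}J_a(K)+\operatorname{rank}J_a^D(K).$$

For $p=5$ or $7$, the curve $H_a$ has genus one and contains the point $(0,0)$. If $p=5$, it has the Weierstrass model $y^2=x^3+ax+a^2/4$. If $p=7$, the quartic $ax^4+x+1/4$ has classical invariants $I=3a$ and $J=-27a$, and $j=1728\cdot4I^3/(4I^3-J^2)$. We find
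$$j(H_a)=\frac1{a+2}\quad(p=5),\qquad j(H_a)=\frac{-a}{a+2}\quad(p=7).\tag{2}$$
Both functions have degree one in $a$. So every non-isotrivial $E/K$ is a quadratic twist of $H_a$ for some non-constant $a\in K$, and (i) holds for $E$ with $B=p$.

Suppose now that $E$ is isotrivial. At the cost of increasing $B$, we may replace $K$ by a finite separable extension. We may thus assume that $E$ is defined over the constant field $k$ of $K$. If $E$ is supersingular, we may also assume that it is isogenous over $k$ to a supersingular curve over $\mathbf F_p$. Since $K$ contains a field $\mathbf F_p(t)$, the theorem of Tate and Shafarevich quoted above then gives (i).

Let $E$ be ordinary. Enlarge $k$ so that $E[11]\subset E(k)$, and let $k_\infty$ be the union of the extensions of $k$ whose degree is a power of 11. All torsion points of $E$ of 11-power order are rational over $k_\infty$. The quotients of $E$ by its cyclic subgroups of 11-power order have infinitely many $j$-invariants. Indeed, there are $12\cdot11^{e-1}$ such subgroups of order $11^e$. For a fixed $E'$, however, there are only $O(11^{e/2})$ isogenies $E\to E'$ of degree $11^e$, since the degree is a positive definite binary quadratic form.

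By (2), there are infinitely many admissible $a\in k_\infty$ such that $H_a$ is a quadratic twist of a curve isogenous to $E$ over $k_\infty$. Replace $k$ by its extension of degree $p-1$, and $K$ and $k_\infty$ accordingly. All these twists become trivial, and all these $a$ become $(p-1)$-th powers. Taking $\lambda=1$, we obtain infinitely many $c\in k_\infty^*$ such that $a(c)$ is admissible and $H_{a(c)}$ is isogenous to $E$ over $k_\infty$.

These isogenies are defined over $k(c)$. This is because the pro-11 group $\operatorname{Gal}(k_\infty/k(c))$ acts on the lattice of homomorphisms, which has rank at most two, and $GL_2(\mathbf Z)$ has no element of order 11. Also, if $\mu c$ is a conjugate of $c$ with $\mu\in\mathbf F_p^*$, then $\mu$ has 11-power order, so $\mu=1$. For every $r$ we can therefore choose $r$ Galois orbits of such $c$ whose union satisfies the hypotheses of $(*)$. This completes the proof of (i).

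It remains to show that $J_a$ has no isotrivial factor, and for this we work over $\bar{\mathbf F}_p(a)$. The sum $W$ of the isotrivial abelian subvarieties of $J_a$ over the algebraic closure is Galois stable. If the Galois module $J_a[2]$ is irreducible, then $W=0$ or $W=J_a$. In the second case $J_a$ has potentially good reduction everywhere. So it suffices to show that $J_a[2]$ is irreducible and that $J_a$ has positive potential toric rank at some place. Recall that $J_a[2]$ is the group of even sets of branch points, modulo complements.

For $H_a$, the Galois group of $ax^m+x+1/4$ is the monodromy group of the tame cover $a=-(x+1/4)/x^m$. Its local monodromies at $a=\infty$, $0$ and $-2$ are an $m$-cycle, an $(m-1)$-cycle and a transposition. The group is therefore $S_m$, which acts irreducibly on $J_a[2]$. At $a=-2$ the curve reduces to an irreducible curve with one node, so the toric rank there is one.

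For $G_a$, the roots of $x^p+x^{p-1}+a$ are $(Z+j)^{p-1}-1$, $j\in\mathbf F_p$, where $(Z^p-Z)^{p-1}=-a$. The Galois group is $\mathbf F_p\rtimes\mathbf F_p^*$. The module $J_a[2]\otimes\bar{\mathbf F}_2$ is the sum of the $p-1$ non-trivial characters of $\mathbf F_p$, and $\mathbf F_p^*$ permutes these transitively, so the module is irreducible. At $a=0$, put $a=b^{p-1}$ and use the two coordinates $x$ and $x/b$. The semistable reduction consists of the curves $y^2=x+1$ and $y^2=x^{p-1}+1$, meeting in two points. The toric rank is again one, and the theorem is proved.

*Remarks:* 1. The construction of $C$ and of the maps $g_c$ works over any perfect field. Let $E_1,\dots,E_r$ be pairwise non-isomorphic elliptic curves with $j\ne0,1728$, over an algebraically closed field of characteristic $p=5$ or $7$. Then $E_1\times\dots\times E_r$ is a quotient of the Jacobian of a curve $X^p+X^m=L(z)^2$. This curve has gonality at most $p$, however large $r$ is.

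2. The exponent $m$ comes from the theory of exponential sums. The Fourier transform of the family $y^2=f(x)+c$ is, up to a Gauss sum, the family of sums $\sum_x\psi(uf(x))$. For $f=x^m+x$, the substitution $x=w^2$ turns the trace of $uf$ into a quadratic form over $\mathbf F_p$, and the sums have finite monodromy ([GV], [K]). This led us to the curves $H_a$, although the proof does not use it.

3. For $p\ge11$ the curves $H_a$ have genus at least two, and we do not know whether Honda's inequality holds for non-isotrivial elliptic curves in those characteristics. Nor do we know whether the degree $p$ in (i) can be lowered to 2. The argument depends on additive polynomials and says nothing about number fields.
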